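# Nonparametric Identification of Auctions with Unobserved Heterogeneity from Two Consecutive Bids: Removing the Tail Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements are the sum of a common component and i.i.d. errors, and the analyst sees only two of their order statistics. Athey and Haile (2002) asked whether this identifies the two latent distributions. Existing answers require errors with a finite support boundary or with tails thinner than Gaussian. This paper shows that two consecutive order statistics identify both distributions up to location for every continuous error distribution, under a Kotlarski-type condition on characteristic functions. No support, tail, moment or smoothness restriction is needed. For arbitrary ranks, it is enough that one tail is lighter than every exponential. If this is the lower tail, the error distribution remains identified when the number of bidders is unobserved.

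## 1 Introduction

**Motivations.** Bidders often share information that is missing from the data. A standard specification writes values as $X_j=\xi+\varepsilon_j$, where $\xi$ is common to the auction and the $\varepsilon_j$ are i.i.d. When two unranked measurements are available, the lemma of Kotlarski (1967) separates the two components; see Li, Perrigne and Vuong (2000) and Krasnokutskaya (2011). Many records are ranked and incomplete, however. An ascending auction may report its last two dropout prices, and a sealed-bid auction its two best offers. Ranking makes the errors dependent, so the lemma does not apply. Athey and Haile (2002) raised the question of whether two order statistics are nevertheless sufficient.

Two partial answers are available. Cho, Luo and Xiao (2024) obtain identification when the error support has a finite boundary. Luo (2026) allows unbounded errors, provided the second derivative of the log-density tends to $-\infty$ in both tails. Normal, logistic, Laplace and Student errors satisfy neither condition. Moreover, both conditions concern the extremes of a latent variable, about which the analyst knows little.

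**Baseline model.** Theorem 2.1 removes these restrictions for consecutive order statistics. One step of the argument, the comparison of density jumps in Section 2.3, adapts a device of Guerre and Luo (2026), who identify first-price auctions from winning bids when competition is unobserved. They locate the discontinuities of a mixture density and read latent parameters from the jump sizes. They then alternate between two mappings to enlarge, step by step, the interval on which the primitives are known; the iteration behind Lemma 2.3 resembles theirs.

Here the observed distribution is a mixture of product measures, each cut off at the diagonal. This discontinuity restricts the transforms of any two observationally equivalent structures. The restriction provides two mappings, from the lower tail to the upper tail and back, and iterating them continues the transforms over expanding strips. Singularities met along the way must have matching sizes in the two structures. Only four configurations survive. The first is excluded by comparing density jumps, and the other three by the fact that both order statistics come from the same parent distribution.

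**Other ranks and unobserved competition.** Section 3 treats arbitrary ranks when one error tail is lighter than every exponential. This covers the i.i.d. settings of Cho et al. (2024) and Luo (2026), as well as normal and Gumbel errors, and leaves the other tail free. The same argument recovers the error distribution when the number of bidders is random and unobserved.

**Related literature.** Evdokimov and White (2012) weaken the conditions of Kotlarski's lemma for unranked measurements. With ranked data, Hernández, Quint and Turansick (2020) use variation in participation, Freyberger and Larsen (2022) use a reserve price, and Luo and Xiao (2023) treat discrete heterogeneity. Song (2004) handles unobserved competition without heterogeneity. Rossberg (1972) shows that a spacing alone does not determine the parent distribution.

Several techniques below are borrowed. The cross-sum identity in Section A.6 is from Cho et al. (2024). The tilting used there is related to the large-gap conditioning of Luo (2026), and its last step is Karamata's characterization argument (Bingham, Goldie and Teugels, 1987). Lemma A.1 is a variant of the parameter method of Angenent (1990). Kwaśnicki (2020) uses half-plane analyticity to exploit half-line information about random walks.

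Section 2 studies consecutive order statistics, Section 3 gives the extensions, and Section 4 lists what remains open. Proofs are in Appendix A.

## 2 The benchmark model

This section sets out the model and the restriction created by the diagonal. An example then shows the role of density jumps, before the general argument is given.

### 2.1 Two consecutive order statistics

Let $X_j=\xi+\varepsilon_j$ for $j=1,\dots,n$. The analyst knows $n$, $r$ and the distribution of $(X_{(r)},X_{(r+1)})$, where $1\le r<n$ and $X_{(1)}\le\dots\le X_{(n)}$. Set $m=n-r$.

**Assumption IID.** *The variables $\xi,\varepsilon_1,\dots,\varepsilon_n$ are independent, and the errors have a common continuous cdf $F$.*

**Assumption CF.** *None of the characteristic functions of $X_{(r)}$, $\max_{j\le r}\varepsilon_j$ and $\min_{j>r}\varepsilon_j$ vanishes on an interval.*

A *structure* is a pair consisting of the distribution of $\xi$ and $F$. Two structures are *translates* if one is obtained from the other by replacing $(\xi,\varepsilon_j)$ with $(\xi-c,\varepsilon_j+c)$. Identification up to location means that observationally equivalent structures are translates.

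Assumption CF permits isolated zeros. If one tail of $F$ is exponentially bounded, the error transforms are analytic on one side of the axis, and the assumption restricts only $\xi$. Some condition of this kind is necessary. If the characteristic function of $\varepsilon_j$ vanishes outside $[-1,1]$, the data depend on that of $\xi$ only through its restriction to $[-n,n]$.

### 2.2 Structure of the observed distribution

Write $\bar F=1-F$. Let $a$ be the distribution with cdf $F^r$ and $b$ the distribution with survival function $\bar F^m$. The distribution of $(\varepsilon_{(r)},\varepsilon_{(r+1)})$ is
$$\binom nr\,a(dx)\,b(dy)\,\mathbf 1\{x<y\}.$$
The observed distribution mixes diagonal shifts of this measure.

From now on, $i=1,2$ indexes two observationally equivalent structures satisfying Assumptions IID and CF. For imaginary arguments, let $\varphi_i(t)=\mathbb E e^{t\xi_i}$, $A_i(z)=\int e^{zx}a_i(dx)$ and $B_i(w)=\int e^{wy}b_i(dy)$. Split the product $A_i(t-w)B_i(w)$ into
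$$K_i(t,w)=\int_{x<y}e^{tx+w(y-x)}a_i(dx)b_i(dy),\qquad J_i(t,w)=\int_{x>y}e^{tx+w(y-x)}a_i(dx)b_i(dy).$$
Observational equivalence says that $\varphi_1(t)K_1(t,w)=\varphi_2(t)K_2(t,w)$. Hence, with $D=\varphi_1J_1-\varphi_2J_2$,
$$\varphi_1(t)A_1(t-w)B_1(w)-\varphi_2(t)A_2(t-w)B_2(w)=D(t,w).\tag{1}$$
With unranked measurements, the right-hand side would be zero. Here it is only known to come from one side of the diagonal. Thus $D(t,\cdot)$ is bounded and continuous on $\operatorname{Re}w\ge0$, and holomorphic in the interior.

Define
$$\sigma=\varphi_1/\varphi_2,\qquad S=A_2/A_1,\qquad R=B_2/B_1,$$
each on the open dense subset of $i\mathbb R$ where numerator and denominator are nonzero. A function is called *exponential* if it has the form $Ce^{ct}$.

**Lemma 2.1.** *Suppose the two structures are not translates. Then none of $\sigma,S,R$ is exponential, $D$ vanishes on no open subset of $(i\mathbb R)^2$, and $n\ge3$.*

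### 2.3 Density discontinuities: an example

Suppose that $F_i(x)=p_ie^{\gamma x}$ for $x\le0$ and $\bar F_i(x)=(1-p_i)e^{-\delta x}$ for $x\ge0$, with $\gamma,\delta>0$ and $0<p_i<1$. Put $\alpha=r\gamma$ and $\beta=m\delta$. The functions $A_i$ and $B_i$ are rational, with simple poles at $-\alpha$ and $\beta$ respectively. Comparing residues gives
$$S(-\alpha)=\Big(\frac{p_2}{p_1}\Big)^r,\qquad R(\beta)=\Big(\frac{1-p_2}{1-p_1}\Big)^m.$$
The right-hand side of (1) has no pole at $w=\beta$ or at $w=t+\alpha$. The poles on the left must therefore cancel, which yields
$$\sigma(t)=R(\beta)\,S(t-\beta)=S(-\alpha)\,R(t+\alpha).\tag{2}$$

Now consider the jump at zero. Let $k_i\in\{1,2\}$ be the order of the first derivative of $F_i$ that jumps, and let $\Delta_i\ne0$ be the jump size. The corresponding jumps of $F_i^r$ and $1-\bar F_i^m$ are $rp_i^{r-1}\Delta_i$ and $m(1-p_i)^{m-1}\Delta_i$. Integration by parts gives, as $|t|\to\infty$,
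$$A_i(t)\sim rp_i^{r-1}\Delta_i(-t)^{-k_i},\qquad B_i(t)\sim m(1-p_i)^{m-1}\Delta_i(-t)^{-k_i}.$$
The unknown $\Delta_i$ and $k_i$ cancel from $S(t-\beta)/R(t+\alpha)$. Letting $|t|\to\infty$ in (2) gives
$$\frac{(p_2/p_1)^{r-1}}{((1-p_2)/(1-p_1))^{m-1}}=\frac{(p_2/p_1)^{r}}{((1-p_2)/(1-p_1))^{m}}.$$
Hence $p_1=p_2$, and the two structures coincide.

### 2.4 Identification

The general argument shows that a failure of identification would have to resemble this example. The first step excludes heavy tails.

**Lemma 2.2.** *If the structures are not translates, then $\int e^{c|x|}dF_i(x)<\infty$ for some $c>0$ and $i=1,2$.*

The second step iterates the two mappings obtained by solving (1) for $(B_1,B_2)$ and for $(A_1,A_2)$.

**Lemma 2.3.** *Suppose the structures are not translates. There is $d>0$ such that the following hold.*

*(i) The $A_i$ continue meromorphically to $\operatorname{Re}z<d$, the $B_i$ to $\operatorname{Re}w>-d$, and $\sigma,S,R$ to $\mathbb C$. For $|\operatorname{Re}t|<d$,*
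$$\sigma(t)A_1(t-w)B_1(w)-A_2(t-w)B_2(w)=\widetilde D(t,w):=\sigma(t)J_1(t,w)-J_2(t,w),\tag{3}$$
*where the $J_i$ are bounded and holomorphic on $\{|\operatorname{Re}t|<d,\ \operatorname{Re}w>-d\}$.*

*(ii) The integrals $A_1,A_2$ have a common finite left abscissa of convergence $-\alpha$, and $B_1,B_2$ have a common finite right abscissa $\beta$. The numbers $S(-\alpha)$ and $R(\beta)$ are finite and positive, and (2) holds.*

*(iii) The group $\Lambda=\{\omega\in\mathbb C:\sigma(\cdot+\omega)/\sigma\text{ is constant}\}$ is discrete and invariant under conjugation. The poles of $A_i$ in $\operatorname{Re}z<0$ are simple and lie in $-\alpha+\Lambda$. The poles of $B_i$ in $\operatorname{Re}w>0$ are simple and lie in $\beta+\Lambda$.*

Such a group is trivial, generated by an imaginary number, generated by a real number, or of rank two. The trivial group leads back to the example.

**Lemma 2.4.** *None of these four cases can occur for structures that are not translates.*

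Lemmas 2.3 and 2.4 together give the main result.

**Theorem 2.1.** *Under Assumptions IID and CF, the distribution of $(X_{(r)},X_{(r+1)})$ identifies the distributions of $\xi$ and $\varepsilon_j$ up to location.*

### 2.5 Auctions

In a private value button auction with $n\ge3$ bidders, the last two dropout prices are $X_{(n-2)}$ and $X_{(n-1)}$. By Theorem 2.1, they identify the joint distribution of all values.

In a symmetric first-price auction where bidders observe $\xi$, equilibrium bids are $\xi$ plus i.i.d. terms. Theorem 2.1 applies to the two highest bids, and the inversion of Guerre, Perrigne and Vuong (2000) then recovers values. Multiplicative heterogeneity is covered by taking logarithms.

## 3 Other ranks and unobserved competition

### 3.1 Arbitrary ranks

Say that $F$ has a *thin lower tail* if $\int e^{-\theta x}dF(x)<\infty$ for every $\theta>0$, and define a thin upper tail symmetrically. The next result is proved independently of Section 2 and is used in the proof of Lemma 2.3.

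**Proposition 3.1.** *Let $1\le r<s\le n$. Suppose two structures satisfy Assumption IID and generate the same distribution of $(X_{(r)},X_{(s)})$, and that $F_1$ has a thin tail. They are translates if either*

*(i) $F_2$ has a thin tail on the same side, or*

*(ii) the characteristic function of $X_{(r)}$ vanishes on no interval.*

Part (i) places no condition on $\xi$. Part (ii) places no tail condition on the competing structure.

### 3.2 Unobserved competition

Let the number of bidders $N$ be random, unobserved and independent of $(\xi,\varepsilon_1,\varepsilon_2,\dots)$. The analyst observes the $j$th and $k$th highest measurements, where $j<k\le N$.

**Proposition 3.2.** *Among structures satisfying Assumption IID with a thin lower tail, $F$ is identified up to location, with no restriction on the distributions of $\xi$ and $N$.*

The distributions of $\xi$ and $N$ need not be identified here. With exponential errors, one more bidder has the same effect on the top $k$ measurements as an independent exponential term added to $\xi$.

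## 4 Final remarks

For consecutive ranks, the question of Athey and Haile (2002) has a positive answer without the support and tail conditions of earlier work. Three matters are not settled here. The first is nonconsecutive ranks when neither tail is thin, where the error distribution is no longer a truncated product. The second is errors with atoms. The third is estimation: the proof establishes uniqueness but gives no rate of convergence.

## Appendix A: proofs

Two operations are used without comment. Translating the second structure multiplies $\sigma$, $S$ and $R$ by the same real exponential. Changing the sign of all variables exchanges $(A,r)$ with $(B,m)$.

### A.1 Auxiliary results

The following facts are classical.

**(a)** A function holomorphic on a half-disc, continuous up to its diameter and zero on a segment of the diameter is identically zero.

**(b)** The Laplace transform of a positive measure is singular at any finite abscissa of convergence (Landau; Widder, 1941, Chapter II).

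**(c)** A finite complex measure whose transform extends from $i\mathbb R$ to a bounded holomorphic function on $\operatorname{Re}w>0$ is carried by $(-\infty,0]$. A holomorphic function on a vertical strip, with uniformly bounded $L^2$ norms on vertical lines, is the transform of some $f$ with $e^{cx}f\in L^2$ for each real $c$ in the strip (Paley–Wiener).

**(d)** If $Z\subset\mathbb C^2$ is an analytic curve, then $t\mapsto-\log\inf\{|v-v_0|:(t,v)\in Z\}$ is subharmonic, possibly identically $-\infty$, where $(t,v_0)\notin Z$ (Hartogs; Hörmander, 1990, Section 2.6).

**(e)** Let $s(x)$ be $\sin(\pi x/\ell)$ or a Weierstrass sigma function, and let $f(t)=s(t-c_1)/s(t-c_2)$. Weierstrass's three-term identity (Whittaker and Watson, 1927, Chapter XX) gives
$$f(t)f(t+u+v)-f(t+u)f(t+v)=\frac{s(c_2-c_1)\,s(u)\,s(v)\,s(2t+u+v-c_1-c_2)}{s(t-c_2)\,s(t+u-c_2)\,s(t+v-c_2)\,s(t+u+v-c_2)}.$$

**(f)** For $|q|>1$ and $\theta\in\mathbb C^*\setminus q^{\mathbb Z}$, the series $\Theta(\zeta,\theta)=\sum_{k\in\mathbb Z}\zeta^k/(1-\theta q^k)$ converges for $1<|\zeta|<|q|$. It extends meromorphically to $\mathbb C^*$ and satisfies $\Theta(\zeta,\theta)=\theta\,\Theta(q\zeta,\theta)$. Its poles are the points of $q^{\mathbb Z}$, its zeros are the points of $\theta q^{\mathbb Z}$, and all are simple (Kronecker; Gasper and Rahman, 2004, Section 5.2).

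A function on $i\mathbb R$ is *right-analytic* at $w$ if $h\mapsto f(w+h)$ extends continuously to a half-disc $\{|h|\le\epsilon,\operatorname{Re}h\ge0\}$ and holomorphically to its interior. It is *left-analytic* at $z$ if the same holds for $h\mapsto f(z-h)$.

**Lemma A.1.** *Let $I,J\subset i\mathbb R$ be finite unions of nondegenerate compact intervals. Suppose that continuous functions satisfy*
$$\sum_{j=1}^k\psi_j(z+w)f_j(z)g_j(w)=D(z+w,w)$$
*near $I\times J$. Assume that the functions $\psi_j(\cdot+w)f_j$ are linearly independent on $I$ for every $w\in J$, and that the functions $\psi_j(z+\cdot)g_j$ are linearly independent on $J$ for every $z\in I$. Then each $f_j$ is left-analytic on $I$ and each $g_j$ is right-analytic on $J$.*

*Proof.* For small imaginary $h$, let $U(h)=(f_j(\cdot-h),g_j(\cdot+h))_j$, an element of $\mathfrak B=C(I)^k\times C(J)^k$. The equation reads $\mathcal F(U(h))=\mathbf D(h)$. Here $\mathcal F:\mathfrak B\to C(I\times J)$ is quadratic, and $\mathbf D(h)(z,w)=D(z+w,w+h)$ is continuous for $\operatorname{Re}h\ge0$ and holomorphic in the interior.

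Inverting Gram matrices gives continuous kernels $\pi_j,\pi_j'$ with
$$\int_J\pi_j(z,w)\psi_l(z+w)g_l(w)\,dw=\int_I\pi'_j(z,w)\psi_l(z+w)f_l(z)\,dz=\mathbf 1\{j=l\}.$$
Let $P:C(I\times J)\to\mathfrak B$ integrate against these kernels. Then $P\mathcal F'(U(0))=\mathrm{Id}+\mathcal K$, where $\mathcal K$ is an integral operator with continuous kernel. Choose a finite-rank operator $\mathcal K_0=\sum_le_lL_l$ with $\|\mathcal K-\mathcal K_0\|<1$, where each functional $L_l$ integrates against smooth functions supported in the interiors of $I$ and $J$.

The map $P\mathcal F-\mathcal K_0$ has an invertible derivative at $U(0)$, and hence a local holomorphic inverse $\Psi$. With $c_l(h)=L_lU(h)$,
$$U(h)=\Psi\Big(P\mathbf D(h)-\sum_le_lc_l(h)\Big).\tag{A.1}$$
Moving the shift onto the test functions shows that $c_l'(h)=\widetilde L_lU(h)$ for bounded functionals $\widetilde L_l$. By (A.1), the vector $c$ therefore solves an ordinary differential equation. Its right-hand side is holomorphic in $c$, continuous in $h$ on a closed half-disc, and holomorphic in $h$ inside.

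Picard iteration along rays from $0$ gives a solution with the same regularity on a smaller half-disc. By uniqueness it equals $c$ on the diameter. Equation (A.1) then extends $U$. $\square$

**Lemma A.2.** *Let $a',b'$ be nonzero complex measures whose transforms $A',B'$ converge absolutely near the lines $\operatorname{Re}z=z_0$ and $\operatorname{Re}w=w_0$. Suppose that, for $t$ in a segment of $\operatorname{Re}t=z_0+w_0$, the function $A'(t-w)B'(w)$ extends boundedly and holomorphically to $\operatorname{Re}w>w_0$. Then, for some $x_1\in\mathbb R$, $a'$ is carried by $[x_1,\infty)$ and $b'$ by $(-\infty,x_1]$.*

*Proof.* By (c), $\int e^{tx}\psi(y-x)\,a'(dx)b'(dy)=0$ for every test function $\psi$ supported in $(0,\infty)$ and every $t$ in the segment. By analyticity this holds on the whole line. Thus $a'\otimes b'$ vanishes on $\{x<y\}$, so $\sup\operatorname{supp}b'\le\inf\operatorname{supp}a'$. $\square$

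**Lemma A.3.** *Let $P,Q$ be polynomials of degrees $m,r$, all of whose coefficients are nonzero. If $y^m=P(x)$ and $x^r=Q(y)$ have infinitely many common solutions, then $P(x)=(c_0+c_1x)^m$ and $Q(y)=((y-c_0)/c_1)^r$ for some nonzero $c_0,c_1$.*

*Proof.* The two equations have a common irreducible factor. By the irreducibility criterion for binomials (Lang, 2002, VI.9), each irreducible factor of $y^m-P(x)$ has the form $y^{m'}-P_0(x)$, with $P_0^{m/m'}=P$ and $\deg P_0=m'$. Each irreducible factor of $x^r-Q(y)$ similarly has the form $x^{r'}-Q_0(y)$.

If two such factors are proportional, then $m'=r'$ and $P_0=c_0+c_1x^{m'}$. Since $P$ has a linear term, $m'=1$. The common factor is therefore $y-c_0-c_1x$. $\square$

### A.2 Proof of Lemma 2.1

Each of $\sigma,S,R$ equals $1$ at zero and takes conjugate values at opposite points. If one of them is exponential, it is therefore $e^{ct}$ with $c$ real. Then $\varepsilon_{(r)}$, $a$ or $b$, respectively, has the same distribution in both structures up to a shift. Each of these determines $F$. After translation $F_1=F_2$, and $\varphi_1K_1(\cdot,0)=\varphi_2K_2(\cdot,0)$ gives $\varphi_1=\varphi_2$ by Assumption CF.

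The following observation is also needed later:

> (∗) Let $g$ be continuous and nonzero on an open dense subset of $i\mathbb R$. If $g(\cdot+h_k)/g$ is constant for nonzero $h_k\to0$, then $g$ is exponential.

To see this, write the constants as $e^{c_kh_k}$ with $c_kh_k\to0$. Then $g(t+jh_k)=e^{c_kjh_k}g(t)$ wherever both sides are defined. On an interval where $\log g$ is continuous, this forces $c_k$ to converge to some $c$. Letting $t+jh_k\to t'$ gives $g(t')=e^{c(t'-t)}g(t)$.

Suppose $D$ vanishes on an open set. By (a), $D(t,\cdot)\equiv0$ for $t$ in an interval, on which we may assume that $\sigma$ is defined. Then $S(t-w)R(w)=\sigma(t)$, so $R(w+h)/R(w)=\sigma(t+h)/\sigma(t)$ for small $h$. By (∗), $R$ is exponential, a contradiction.

Finally, if $n=2$ then $a_i=b_i$ and $J_i(t,w)=K_i(t,t-w)$, so $D\equiv0$. $\square$

### A.3 Proof of Lemma 2.2

Let $\mathcal A$ be the open set where $A_1$ and $A_2$ are both left-analytic, and $\mathcal B$ the open set where $B_1$ and $B_2$ are both right-analytic.

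**Step 1: $\mathcal A$ or $\mathcal B$ is dense.** Otherwise there are open intervals $I_0$ and $J_0$ disjoint from $\mathcal A$ and $\mathcal B$. Shrink them so that $W(z,w)=S(z)R(w)/\sigma(z+w)$ is defined on $I_0\times J_0$.

Suppose that $W$ depends only on $w$ on some subrectangle. By Lemma 2.1, we may shrink further so that $W\ne1$ there. Equation (1) becomes
$$D(z+w,w)=\varphi_1(z+w)A_1(z)\,[B_1(1-W)](w)=\varphi_2(z+w)A_2(z)\,[B_2(W^{-1}-1)](w).$$
Lemma A.1 with $k=1$ shows that $\mathcal A$ meets $I_0$, a contradiction. Dependence on $z$ alone is excluded in the same way.

Consequently each of the four conditions
$$W(z_1,w_j)\ne W(z_2,w_j),\qquad W(z_j,w_1)\ne W(z_j,w_2),\qquad j=1,2,$$
holds on an open dense subset of $I_0^2\times J_0^2$. Choose a point satisfying all four, and let $I$ and $J$ be small neighborhoods of $\{z_1,z_2\}$ and $\{w_1,w_2\}$. Lemma A.1 with $k=2$ again gives a contradiction.

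**Step 2: both sets have discrete complements.** Let $Z_B$ be the set of $w$ for which $S/\sigma(\cdot+w)$ is constant. Let $Z_A$ be the set of $z$ for which $R/\sigma(z+\cdot)$ is constant. By (∗), neither set has an accumulation point. Equation (1) can be written
$$B_1(w+h)-\frac{S(z-h)}{\sigma(z+w)}B_2(w+h)=\frac{D(z+w,w+h)}{\varphi_1(z+w)A_1(z-h)}.\tag{A.2}$$

Suppose $\mathcal A$ is dense and $w\notin Z_B$. Two points $z\in\mathcal A$ can be chosen so that (A.2) is a nonsingular linear system at $h=0$. Its coefficients and right-hand sides are right-analytic in $h$, so $w\in\mathcal B$. Thus $\mathcal B$ is dense, and by symmetry $\mathcal A$ contains the complement of $Z_A$. The same conclusions follow if $\mathcal B$ is the set assumed dense.

**Step 3: the origin.** We first show that $hB_2(h)$ is right-analytic at $0$. This follows from Step 2 unless $0\in Z_B$, that is, unless $S=\sigma$. Assume this, and let $\Omega$ be the part of $\mathcal A$ on which $S$ and $\sigma$ are defined.

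Suppose that $\int\psi'S=0$ for every test function $\psi$ on $\Omega$ with $\int\psi S=0$. Then $S'=cS$ on $\Omega$ in the sense of distributions, for one constant $c$. By (a), $Se^{-cz}$ is constant on each component of $i\mathbb R\setminus Z_A$. At a point $z\in Z_A$, the function $S(z+\cdot)=\sigma(z+\cdot)$ is proportional to $R$, which is continuous at zero. The constants on the two sides of $z$ therefore agree. Hence $S$ is exponential, a contradiction.

So there is a test function $\psi$ for which $\tau(h)=\int\psi(z)S(z-h)\,dz$ satisfies $\tau(0)=0$ and $\tau'(0)\ne0$. The derivative $\tau'(h)=\int\psi'(z)S(z-h)\,dz$ is right-analytic, and hence so is $\tau(h)/h$. Set $w=0$ in (A.2), multiply by $\psi(z)S(z)$ and integrate. This shows that $\tau(h)B_2(h)$ is right-analytic, and therefore so is $hB_2(h)$.

Let $B_2^+$ be the transform of the restriction of $b_2$ to $(0,\infty)$. Then $hB_2^+(h)$ is both right- and left-analytic at zero. By Morera's theorem it is holomorphic near zero, where it vanishes. Thus $B_2^+$ is holomorphic near zero, and (b) gives $b_2$ a positive exponential moment.

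The upper tail of $F_2$ is therefore exponentially bounded. The other three tails follow by symmetry. $\square$

### A.4 Proof of Lemma 2.3

Choose $d>0$ so that all $a_i,b_i$ integrate $e^{3d|x|}$. The stated properties of $J_i$ follow. The ratio $\sigma(t)=K_2(t,0)/K_1(t,0)$ is meromorphic for $|\operatorname{Re}t|<d$, and (3) holds near the imaginary axes by analytic continuation.

Since $S$ is not exponential, there are $t,t'$ with real part $d/2$, neither a zero nor a pole of $\sigma$, such that $S(t-w)/\sigma(t)\not\equiv S(t'-w)/\sigma(t')$. Solving (3) at $t$ and $t'$ expresses $B_1(w)$ and $B_2(w)$ through $A_i(t-w)$, $A_i(t'-w)$ and $\widetilde D$. If the $A_i$ are meromorphic on $-c<\operatorname{Re}z<d$, the $B_i$ are thus meromorphic on $-d<\operatorname{Re}w<c+d/2$.

Taking real part $-d/2$ gives the reverse mapping, with the same gain of $d/2$. Iteration continues the $A_i$ and $B_i$ to the two half-planes, and (3) persists.

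Let $w_0$ be a pole of $B_1$ or $B_2$, of order $k$. For generic $t$, the coefficients of $B_1$ and $B_2$ in (3) are regular and nonzero at $w_0$. Hence both functions have a pole of order $k$ there, and
$$\sigma(t)-S(t-w)R(w)=O((w-w_0)^k).$$
If $k\ge2$, differentiating in $w$ makes $S'/S$ constant. Thus $k=1$ and $\sigma(t)=R(w_0)S(t-w_0)$. Symmetrically, each pole $z_0$ of $A_1$ or $A_2$ is simple and common to both, and $\sigma(t)=S(z_0)R(t-z_0)$.

By Proposition 3.1(ii), neither $F_i$ has a thin tail, so the abscissae are finite. By (b) they are the real poles nearest to zero, and hence common to the two structures. This proves (ii), and (2) continues $\sigma,S,R$ to $\mathbb C$.

Comparing (2) with the relations at $w_0$ and $z_0$ places $w_0-\beta$ and $z_0+\alpha$ in $\Lambda$. Finally, $\Lambda$ is the period group of $\sigma'/\sigma$, which is meromorphic, nonconstant and real on the real axis. This proves (iii). $\square$

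### A.5 Proof of Lemma 2.4

Put $\gamma=\alpha/r$ and $\delta=\beta/m$. The transform of each $F_i$ has abscissae $-\gamma$ and $\delta$, and $0<F_i<1$ everywhere. Let
$$\rho(u)=\frac{\sigma(u+\beta-\alpha)}{\sigma(\beta-\alpha)},\qquad \Gamma(u,v)=\rho(u+v)-\rho(u)\rho(v).$$
With $u=z+\alpha$ and $v=w-\beta$, equation (2) gives $S(z)=S(-\alpha)\rho(u)$ and $R(w)=R(\beta)\rho(v)$. Equation (3) becomes
$$\sigma(\beta-\alpha)\,A_1(z)B_1(w)\,\Gamma(u,v)=\widetilde D(z+w,w).\tag{A.3}$$
For $L>0$, write $\lambda=e^{\gamma L}$ and $\mu=e^{-\delta L}$.

If $2\pi i/L\in\Lambda$, its multiplier has modulus one by conjugation symmetry. A translation then makes $\sigma,S,R$ periodic with period $2\pi i/L$, and this normalization is used in Steps 2 and 5. Under it, for every $x$,
$$\begin{aligned}\sum_ke^{zkL}F_2^r(x+kL)&=S(z)\sum_ke^{zkL}F_1^r(x+kL),&&-\alpha<\operatorname{Re}z<0,\\ \sum_ke^{wkL}\bar F_2^m(x+kL)&=R(w)\sum_ke^{wkL}\bar F_1^m(x+kL),&&0<\operatorname{Re}w<\beta.\end{aligned}\tag{A.4}$$
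Indeed, after multiplication by $e^{zx}$, the sums in the first line are continuous and $L$-periodic in $x$. Their Fourier coefficients are $-A_i(z')/(Lz')$ for $z'\in z+(2\pi i/L)\mathbb Z$. The second line is similar.

**Step 1: $\Lambda\subset i\mathbb R$ forces geometric tails.** Choose an imaginary $t_0$ at which $\sigma$ is finite and nonzero and $(\log\sigma)''\ne0$. Fix a small $\epsilon>0$. Let $\operatorname{Re}w_1\ge0$ and $z_1=t-w_1$, with $t$ imaginary and close to $t_0$. Suppose that $A_1$ and $B_1$ have no poles in the closed $\epsilon$-discs around $z_1$ and $w_1$. Let $z_2$ and $w_2$ maximize $|A_1|$ and $|B_1|$ on the boundaries of these discs.

Write $Y_{jk}=A_1(z_j)B_1(w_k)$ and $\sigma_{jk}=\sigma(z_j+w_k)$. By the maximum principle, $|Y_{22}|$ is the largest of the four moduli. The matrix $(Y_{jk})$ has rank at most one. By (3), so does $(\sigma_{jk}Y_{jk}-\widetilde D(z_j+w_k,w_k))$. Expanding its determinant gives
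$$|\sigma_{11}\sigma_{22}-\sigma_{12}\sigma_{21}|\,|Y_{11}Y_{22}|\le C(1+|Y_{22}|).$$
The first factor is at least a constant multiple of $\epsilon^2$. Hence $A_1(t-w)B_1(w)$ is bounded at distance more than $\epsilon$ from the poles of its factors. By (3), the same holds for the second structure.

Take any $L$ with $\Lambda\subset(2\pi i/L)\mathbb Z$. The functions $(1-e^{L(z+\alpha)})A_i(z)$ and $(1-e^{-L(w-\beta)})B_i(w)$ have no poles in their respective half-planes. By the maximum principle, their product at $z=t-w$ is bounded on $\operatorname{Re}w\ge0$. Lemma A.2 gives points $x_i$ such that
$$F_i(x)=\lambda F_i(x-L)\quad(x\le x_i),\qquad \bar F_i(x+L)=\mu\bar F_i(x)\quad(x\ge x_i).\tag{A.5}$$

If $\Lambda=\{0\}$, this holds for every $L$. Let $L\to0$ along a sequence for which $x_i$ converges in $[-\infty,\infty]$. Then $F_ie^{-\gamma x}$ is constant to the left of the limit and $\bar F_ie^{\delta x}$ is constant to its right, so the limit is finite. After translations, both structures belong to the example of Section 2.3. They therefore coincide, a contradiction.

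**Step 2: $\Lambda=(2\pi i/L)\mathbb Z$.** For $x\in(x_1-L,x_1]$, put $U=F_1(x)$ and $V=\bar F_1(x+L)$. With $\zeta=e^{Lz}$ and $\omega=e^{Lw}$, (A.5) shows that the two sums for $F_1$ in (A.4) are
$$\frac{U^r}{1-(\zeta\lambda^r)^{-1}}+\sum_{j=0}^r\binom rj\frac{(-V)^j\zeta}{1-\zeta\mu^j},\qquad \frac{V^m\omega}{1-\omega\mu^m}+\sum_{j=0}^m\binom mj\frac{(-U)^j}{1-(\omega\lambda^j)^{-1}}.$$
The sums for $F_2$ are also rational, with the same simple poles in $\mathbb C^*$. Thus $S$ is a rational function of $\zeta$, and it is not a monomial. After exchanging the structures if necessary, $S$ has a pole $\zeta_0\in\mathbb C^*$, and $R$ has a pole $\omega_0\in\mathbb C^*$.

The two displayed expressions must be regular and zero at $\zeta_0$ and $\omega_0$, for every $x$. Since $F_1$ is continuous, $U$ takes infinitely many values. Lemma A.3 shows that the sequences
$$(1-\zeta_0\mu^j)_{0\le j\le r},\qquad (1-\omega_0^{-1}\lambda^{-j})_{0\le j\le m}$$
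are geometric. As $n\ge3$, one of them has at least three terms. But $(1-cy)^2\ne(1-c)(1-cy^2)$ when $c\ne0$ and $y\ne1$, a contradiction.

**Step 3: zeros and poles when $\Lambda\not\subset i\mathbb R$.** Now $\Lambda$ contains a real $\ell>0$. We show that the zeros of $\rho$ are simple and lie in one coset of $\Lambda$, and likewise for its poles.

Fix $t$ with $|\operatorname{Re}t|<d$, outside a countable set, so that $\widetilde D(t,\cdot)\not\equiv0$. Along $z+w=t$, the function $\Gamma$ is $\Lambda$-periodic. Suppose it vanishes at a point with $u,v\notin\Lambda$. By (A.3), $\widetilde D(t,\cdot)$ then vanishes at $w+k\ell$ for all large $k$. This violates the Blaschke condition for bounded holomorphic functions on a half-plane.

Write $\rho=\rho_+/\rho_-$, with $\rho_\pm$ entire and without common zeros, and set
$$\Xi(u,v)=\rho_+(u+v)\rho_-(u)\rho_-(v)-\rho_-(u+v)\rho_+(u)\rho_+(v).$$
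Outside countably many values of $u+v$, zeros of $\Xi$ are zeros of $\Gamma$. Let $Z$ be the union of the irreducible components of $\{\Xi=0\}$ other than the lines $u\in\Lambda$, $v\in\Lambda$ and $u+v=\text{const}$. Each such component projects openly under $u+v$, so by the preceding paragraph $Z$ has no point above the strip $|\operatorname{Re}t|<d$.

Choose $v_0$ so that the line $v=v_0$ is not in $Z$. The subharmonic function in (d) is then defined off a discrete set and equals $-\infty$ on an open set. It is identically $-\infty$, so $Z$ is empty.

Let $c,c'$ be zeros of $\rho$. Then $\Xi(c,c'-c)=0$. The line $u+v=c'$ is not contained in $\{\Xi=0\}$, and $c\notin\Lambda$ because $\rho(0)=1$. Hence $c'-c\in\Lambda$.

Near $(c,0)$, the zero set of $\Xi$ is the line $v=0$. It has multiplicity one, because $\partial_v\Gamma(u,0)=\rho'(u)-\rho'(0)\rho(u)\not\equiv0$. A multiple zero at $c$ would make $\Xi$ vanish to second order at $(c,0)$, so $c$ is simple. The same argument applies to poles.

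**Step 4: $\Lambda=\ell\mathbb Z$.** Let $s(x)=\sin(\pi x/\ell)$. By Step 3 and conjugation symmetry, $\rho=\rho_0e^g$ with $g$ entire. Here $\rho_0$ has at most one real translate of $s$ in its numerator and at most one in its denominator.

For generic $T$, regard $\rho(T-v)\rho(v)$ as a function of $e^{2\pi iv/\ell}$. It takes each of the values $0$, $\infty$ and $\rho(T)$ finitely often, so it is rational by Picard's theorem. Hence $g''(T-v)+g''(v)=0$ for all $T,v$, and $g$ is affine. After a translation, $\rho$ is a constant multiple of $\rho_0$.

The function $S$ is finite and positive on $[-\alpha,\delta)$, and $R$ is finite and positive on $(-\gamma,\beta]$. By (2), $\sigma$ is finite and positive on $(-\alpha-\gamma,\beta+\delta)$. Since $S(0)=R(0)=1$, (2) also gives
$$\sigma(-\alpha)\sigma(\beta)=\sigma(0)\sigma(\beta-\alpha).\tag{A.6}$$
If $\sigma$ had only zeros or only poles, $\log\sigma$ would be strictly concave or strictly convex on that interval, contradicting (A.6). Thus
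$$\sigma(t)=C\,\frac{s(t-c_1)}{s(t-c_2)},\qquad \ell>\alpha+\beta+\gamma+\delta.\tag{A.7}$$

Suppose $m=1$. Then $F^r$ is a fixed linear combination of the cdfs of $\varepsilon_{(n-1)}$ and $\varepsilon_{(n)}$, so $S=\sigma$. By (2), $\beta\in\Lambda$, which contradicts (A.7). The case $r=1$ is symmetric. Assume therefore that $r,m\ge2$.

By (e), $\Gamma(u,v)=k(u+v)(\rho(u)-1)(\rho(v)-1)$ for a nonzero meromorphic $k$. By (A.3), Lemma A.2 applies to $a_2-S(-\alpha)a_1$ and $b_2-R(\beta)b_1$. In particular $F_2=\kappa F_1$ on some half-line $(-\infty,x_1]$, where $\kappa^r=S(-\alpha)$.

The transform of the function $F_1^r$ is
$$-\frac{A_1(z)}z=-\frac{A_2(z)-S(-\alpha)A_1(z)}{z\,S(-\alpha)\,(\rho(z+\alpha)-1)}.$$
The numerator is the transform of a finite measure on $[x_1,\infty)$. Hence, on $-\alpha-\ell<\operatorname{Re}z<0$, this function has the single pole $-\alpha$ and is $O(1/|z|)$. Subtracting the pole and applying (c) gives, for $x<0$,
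$$F_1(x)=C_1e^{\gamma x}(1+e(x)),$$
where $C_1>0$ and $e(x)e^{-\ell'x}\in L^2(-\infty,0)$ for every $\ell'<\ell$. Monotonicity of $F_1$ makes $e$ bounded.

For $j\ge1$, it follows that $\int_{-\infty}^{x_1}e^{wx}F_1^j\,dx-C_1^j/(w+j\gamma)$ is holomorphic on $\operatorname{Re}w>-j\gamma-\ell$. Expand $\bar F_i^m$ binomially in $B_i(w)/w=\int e^{wx}\bar F_i^m\,dx$ and compare residues. This gives $R(-\gamma)=\kappa$ and $R(-2\gamma)=\kappa^2$, so that
$$\sigma(-\alpha)\,\sigma(-\alpha-2\gamma)=\sigma(-\alpha-\gamma)^2.$$

By (e), this equation and (A.6) place both $-2\alpha-2\gamma$ and $\beta-\alpha$ in $c_1+c_2+\ell\mathbb Z$. Hence $\alpha+\beta+2\gamma\in\ell\mathbb Z$, and (A.7) forces $\gamma>\delta$. The symmetric argument forces $\delta>\gamma$, a contradiction.

**Step 5: $\Lambda$ has rank two.** By conjugation symmetry, $\Lambda$ has a basis $2\pi i/L,\omega_0$ with $\operatorname{Re}\omega_0>0$. Put $q=e^{L\omega_0}$. The residues of the nonconstant elliptic function $\rho'/\rho$ sum to zero. By Step 3, $\rho$ therefore has exactly one zero and one pole modulo $\Lambda$.

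Use (f) and the relation $\Theta(\zeta,q\theta)=\zeta^{-1}\Theta(\zeta,\theta)$ to write
$$\rho(u)=C\,\frac{\Theta(e^{Lu},\theta_2)}{\Theta(e^{Lu},\theta_1)},$$
where $\theta_1,\theta_2,1$ are distinct modulo $q^{\mathbb Z}$. If $c$ is a pole of $\rho$ and $s$ is the sigma function of $\Lambda$, then $1/\Theta(e^{Lu},\theta_1)$ equals $s(u)/s(u-c)$ up to an exponential factor. By (e),
$$\Gamma(u,v)=\frac{k(u+v)}{\Theta(e^{Lu},\theta_1)\,\Theta(e^{Lv},\theta_1)}$$
for a nonzero meromorphic $k$.

Choose small $z_0<0<w_0$ so that these two factors have no zeros or poles on the lines $\operatorname{Re}z=z_0$ and $\operatorname{Re}w=w_0$. Their reciprocals have absolutely convergent Laurent expansions there. Dividing $A_1$ and $B_1$ by them thus amounts to convolving $a_1$ and $b_1$ with measures on $L\mathbb Z$. By (A.3) and Lemma A.2, the first convolution is carried by a right half-line and the second by a left half-line.

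The same convolution applied to the function $F_1^r$ therefore vanishes on a left half-line. Sampling it on $L\mathbb Z$ gives
$$\sum_kF_1^r(kL)\lambda^{-rk}\zeta^k=\Theta(\zeta,\theta_1)\sum_{j\ge j_0}e_j\zeta^j,$$
where the last series converges on a circle of radius greater than one. By (A.4), the same formula holds for $F_2$ with $\theta_2$, up to a constant.

A symmetric formula holds for $\bar F_i^m$, using the expansion $\Theta(\omega,\theta)=\sum_k\omega^k\theta q^k/(1-\theta q^k)$ on $|q|^{-1}<|\omega|<1$. Comparing coefficients yields nonzero constants $C_i,C_i'$ such that
$$F_i^r(kL)=C_i\lambda^{rk}G(\theta_iq^k),\qquad \bar F_i^m(kL)=C_i'\mu^{mk}H(\theta_iq^k),\tag{A.8}$$
where, with absolutely summable coefficients,
$$G(x)=\sum_{j\ge j_0}\frac{e_j}{1-xq^{-j}},\qquad H(x)=\sum_{j\le j_1}\frac{e_j'\,xq^{-j}}{1-xq^{-j}}.$$

In $\mathbb C^*$, each of $G,H$ has at least one pole, and all poles are simple and lie in $q^{\mathbb Z}$. Both functions are bounded on a family of circles $|x|=c|q|^k$, $k\in\mathbb Z$. The function $G$ is holomorphic at $0$ and $H$ is holomorphic at $\infty$. Moreover $G(0)\ne0$ and $H(\infty)\ne0$, since otherwise (A.8) would contradict the values of the abscissae.

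Take a branch $g=G^{1/r}$ near zero. For very negative $k$, $F_i(kL)=\kappa_i\lambda^kg(\theta_iq^k)$ with $\kappa_i\ne0$. Put $\nu_j=\lambda^j\mu^{-m}$ and define $P_0,\dots,P_m$ near zero by the linear system
$$H(q^lx)=\sum_{j=0}^mP_j(x)\,\nu_j^l\,g(q^lx)^j,\qquad l=0,\dots,m.$$
At $x=0$ its determinant is a nonzero multiple of a Vandermonde determinant. So the $P_j$ have at most simple poles, located in $q^{\mathbb Z}$, and are bounded on the small circles of the family. Expanding $\bar F_i^m=(1-F_i)^m$ in (A.8) gives
$$P_j(\theta_iq^k)=\binom mj(-\kappa_i)^j\nu_j^k/C_i'\ne0.$$

Thus $P_j(qx)-\nu_jP_j(x)$ has at least two zeros and at most one pole in each small annulus between consecutive circles. If it were not identically zero, Jensen's formula would make the mean of its log-modulus on these circles tend to $+\infty$, contradicting boundedness. Hence $P_j(qx)=\nu_jP_j(x)$. This relation extends $P_j$ to $\mathbb C^*$ with at most simple poles, located in $q^{\mathbb Z}$.

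The same argument at infinity, with $h=H^{1/m}$, gives nonzero functions $Q_j$ with the same restriction on poles and with $Q_j(qx)=\mu^j\lambda^{-r}Q_j(x)$. By analytic continuation, at every generic point there are branches $g,h$ satisfying
$$h^m=\sum_{j=0}^mP_jg^j,\qquad g^r=\sum_{j=0}^rQ_jh^j.\tag{A.9}$$

Fix a generic $x$ and let $k\to-\infty$. The pairs $(U,V)=(\lambda^kg(q^kx),\mu^kh(q^kx))$ give infinitely many solutions of
$$V^m=\sum_jP_j(x)U^j,\qquad U^r=\sum_jQ_j(x)V^j.$$
By Lemma A.3, $P_m^rQ_r^m=1$ and $P_j=\binom mjP_mf^{m-j}$, where $f=P_{m-1}/(mP_m)$.

By symmetry assume $m\ge2$. A nonzero meromorphic function that is multiplied by a constant under $x\mapsto qx$ has equally many zeros and poles modulo $q^{\mathbb Z}$. If $P_m$ had a pole, it would have a zero outside $q^{\mathbb Z}$, where $Q_r$ would then have a pole. Hence $P_m$ has neither zeros nor poles. Since $P_0=P_mf^m$ has at most simple poles, $f$ has no poles, and hence no zeros.

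Equation (A.9) now reads $H=P_m(f+g)^m$. At a pole of $G$, the function $g$ grows with order $1/r$. Since $H$ has only simple poles, $m=r$. The term $mP_mfg^{m-1}$ then has the noninteger order $(m-1)/m$, which no other term can cancel. This contradicts the meromorphy of $H$. $\square$

### A.6 Proof of Proposition 3.1

By symmetry, suppose the lower tail of $F_1$ is thin. Let $(U_i,V_i)$ be the $r$th and $s$th error order statistics in structure $i$, taken independent across structures.

**Step 1: (ii) implies (i).** Cancelling $\varphi_1$ on the dense set where it is nonzero gives $U_1+V_2\overset d=U_2+V_1$. Fix $\theta>0$ and let $\chi(x)=\min\{\max(1,e^{-\theta x}),T\}$ for $T>1$. Since $\chi(x+y)\le\chi(x)\max(1,e^{-\theta y})$,
$$c\,\mathbb E\chi(U_2)\le\mathbb E\chi(U_2+V_1)=\mathbb E\chi(U_1+V_2)\le C\,\mathbb E\chi(V_2),$$
with $c,C>0$ independent of $T$.

Because $s>r$, the ratio $\mathbb P(V_2\le x)/\mathbb P(U_2\le x)$ tends to zero as $F_2(x)\downarrow0$. Integration by parts therefore gives $\mathbb E\chi(V_2)\le C_\epsilon+\epsilon\,\mathbb E\chi(U_2)$ for every $\epsilon>0$, uniformly in $T$. Taking $\epsilon<c/C$ and letting $T\to\infty$ shows that $\mathbb Ee^{-\theta U_2}<\infty$. So $F_2$ has a thin lower tail.

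**Step 2: identification under (i).** For $\eta\ge0$, let $M_i(\theta,\eta)=\mathbb Ee^{-\theta U_i-\eta(V_i-U_i)}$. For small imaginary $\theta$, cancelling $\varphi_1$ gives
$$M_1(\theta,\eta)M_2(\theta,0)=M_2(\theta,\eta)M_1(\theta,0).\tag{A.10}$$
Both sides are holomorphic for $\operatorname{Re}\theta>0$ and continuous up to the axis. By (a), (A.10) holds for all $\theta>0$.

Given $U_i=u$, the variable $V_i$ is the $(s-r)$th order statistic of $n-r$ draws from $F_i$ truncated below at $u$. As $F_i(u)\downarrow0$, the expectation $\mathbb E[e^{-\eta V_i}\mid U_i=u]$ increases to $\psi_i(\eta)$, the Laplace transform of the same order statistic without truncation.

Under the probability measure with density proportional to $e^{-(\theta-\eta)U_i}$, the variable $F_i(U_i)$ tends to zero in probability as $\theta\to\infty$. Hence
$$M_i(\theta,\eta)/M_i(\theta-\eta,0)\longrightarrow\psi_i(\eta).$$
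With $g(\theta)=\log[M_1(\theta,0)/M_2(\theta,0)]$, equation (A.10) gives
$$\lim_{\theta\to\infty}[g(\theta)-g(\theta-\eta)]=\log[\psi_1(\eta)/\psi_2(\eta)].$$
The left-hand side is additive in $\eta$ and the right-hand side is continuous, so both are linear. The two untruncated order statistics thus agree in distribution up to a shift, and so do $F_1$ and $F_2$.

After translation, $\varphi_1=\varphi_2$ wherever the characteristic function of $U_1$ is nonzero. This set is dense by (a), so $\varphi_1=\varphi_2$ everywhere. $\square$

### A.7 Proof of Proposition 3.2

Let $U_i$ and $V_i$ be the $k$th and $j$th highest errors. As in Song (2004), given $U_i=u$, the $k-1$ higher errors are distributed as independent draws from $F_i$ truncated below at $u$, whatever the value of $N$.

The variable $U_i$ has the same lower support endpoint as $F_i$. It has a thin lower tail, because it is at least the minimum of the first $k$ errors. These are the only properties used in Step 2 of Section A.6 to show that $F_1$ and $F_2$ agree up to a shift. $\square$
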